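\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Df}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\cl}{cl}
\newcommand{\F}{\mathbb{F}}

\title{Matroid quotient counts can occur in any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q_k(M)$ be the number of rank $k$ quotients of a matroid $M$ of rank $d$. We show that $q_1(M)$ is always smallest among $q_1(M),\dots,q_{d-1}(M)$, and that the remaining terms can occur in any order. Their logarithms can even approach any prescribed ratios. It follows that quotient counts are always unimodal precisely when $d\leq 4$, that the largest possible number of peaks is $\lfloor (d-1)/2\rfloor$ for $d\geq 3$, and that the counts need not increase in the first half. We also give realizable matroids in which the top-heavy inequality $q_k\leq q_{d-k}$ fails for every $2\leq k<d/2$, by a gap of exponential type. These results strengthen both main theorems of Kofron \cite{Kof26}.
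\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ denotes a matroid on a finite set, and $d$ is its rank. We write $\mathcal{L}(M)$ for its lattice of flats, $\mathcal{L}_k(M)$ for the set of flats of rank $k$, and $W_k(M)=|\mathcal{L}_k(M)|$. Rota \cite{Rot71} conjectured that the sequence $W_k(M)$ is unimodal, and Dowling and Wilson \cite{DW75} conjectured that it is top-heavy. A \emph{peak} of a finite sequence is a maximal run of equal terms which is larger than the terms adjacent to it, so unimodal sequences are those with one peak. Divoux, Larson, Lowen and Wang \cite{DLLW26} refuted Rota's conjecture by showing that $W_k(M)$ can have any number of peaks. The second conjecture is true, by work of Huh and Wang \cite{HW17} for realizable matroids and of Braden, Huh, Matherne, Proudfoot and Wang in general.

\begin{Thm}[\cite{BHMPW20}]\label{Thm: flats}
If $M$ has rank $d$ and $0\leq i\leq j\leq d-i$, then $W_i(M)\leq W_j(M)$.
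\end{Thm}

A matroid $Q$ on the ground set of $M$ is a \emph{quotient} of $M$, written $M\twoheadrightarrow Q$, if $\mathcal{L}(Q)\subseteq\mathcal{L}(M)$. Let $q_k(M)$ count the quotients of rank $k$, so that $q_0(M)=q_d(M)=1$. As reported in \cite{Kof26}, the thesis of J.~Wang \cite{Wan26} proposes that the poset of quotients should resemble $\mathcal{L}(M)$, and Huh conjectured that $q_k(M)$ is top-heavy. Kofron showed that neither unimodality nor top-heaviness holds in general.

\begin{Thm}[\cite{Kof26}]\label{Thm: Kofron}
For every $m\geq1$, the sequence $q_k(M)$ has at least $m$ peaks for some realizable $M$. For every $d\geq5$, some matroid $M$ of rank $d$ satisfies $q_2(M)>q_{d-2}(M)$.
\end{Thm}

The peaks in Theorem \ref{Thm: Kofron} are inherited from the flat counts in \cite{DLLW26}, so they occur near the top of a matroid of large rank. The second statement concerns a single pair of ranks. This leaves room for most of Theorem \ref{Thm: flats} to have an analog for quotients, including monotonicity in the first half. Our main result rules this out by determining all strict orders in which quotient counts occur.

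\begin{Thm}\label{Thm: orders}
Let $d\geq3$, and let $k_1,\dots,k_{d-1}$ be an ordering of $\{1,\dots,d-1\}$. There is a matroid $M$ of rank $d$ with
\[
q_{k_1}(M)<q_{k_2}(M)<\dots<q_{k_{d-1}}(M)
\]
if and only if $k_1=1$. If $k_1=1$ and $k_2=2$, then $M$ can be chosen realizable in any prescribed positive characteristic.
\end{Thm}

In fact, the sequence can be prescribed on a logarithmic scale. All logarithms are to base $2$.

\begin{Thm}\label{Thm: profiles}
Let $d\geq3$, let $a_1=0$, and let $a_2,\dots,a_{d-1}$ be non-negative real numbers. There are matroids $M_1,M_2,\dots$ of rank $d$ and real numbers $t_i\to\infty$ such that
\[
\lim_{i\to\infty}\frac{\log q_k(M_i)}{t_i}=a_k\qquad\text{for all }1\leq k\leq d-1.
\]
If $a_2=0$, then the $M_i$ can be chosen realizable in any prescribed positive characteristic.
\end{Thm}

We deduce sharp forms of both parts of Theorem \ref{Thm: Kofron}.

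\begin{Thm}\label{Thm: peaks}
Let $d\geq3$ and $m\geq1$. There is a matroid of rank $d$ whose quotient counts have exactly $m$ peaks if and only if $d\geq 2m+1$. It can be chosen realizable if $d\geq2m+2$ or $(d,m)=(5,2)$. In particular, unimodality first fails in rank $5$, both for all matroids and for realizable ones.
\end{Thm}

\begin{Thm}\label{Thm: gap}
Let $2\leq h\leq d-2$. There are a constant $\delta>0$ and realizable matroids $M$ of rank $d$, with arbitrarily many flats, such that
\[
q_i(M)\geq 2^{\,q_j(M)^{\delta}}\qquad\text{whenever }2\leq i\leq h<j\leq d-1.
\]
On the other hand, every matroid of rank $d$ satisfies $q_i(M)\leq 2^{\,q_j(M)}$ for all $1\leq i,j\leq d-1$.
\end{Thm}

For $d\geq5$ and $h=\lfloor(d-1)/2\rfloor$, this gives one realizable matroid with $q_k>q_{d-k}$ for all $2\leq k<d/2$. For $h=2$, it gives realizable matroids of any rank $d\geq4$ in which almost all quotients have rank $2$.

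Two ideas come from \cite{Kof26}. The first is that deleting a point $p$ from a projective geometry creates new quotients of rank $2$, in which lines through $p$ become parallel classes. The second is to count quotients asymptotically in a matroid made of one growing piece and one fixed piece. We take the growing piece to be a projective \emph{plane} of order $n$. Deleting $p$ then raises its number of quotients from polynomial to exponential in $n$. We design the fixed piece so that this exponential freedom survives the contraction of an independent set only when that set is a face of a chosen simplicial complex. The counts are then governed by the complex, and no counterexample to Rota's conjecture is needed. Our lower bounds adapt the classical construction of sparse paving matroids \cite{PW71,Knu74}. The statement of Theorem \ref{Thm: orders} is modeled on the theorem of Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE87} on independent sets in graphs.

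\begin{rmk}
We do not decide whether every order with $k_1=1$ is attained by a realizable matroid, and we make no claim about characteristic zero. Realizability does not, however, force any additional inequality $q_i\leq q_j$; see Corollary \ref{Cor: pairs}.
\end{rmk}

\subsection{Statement on AI use}
The results, proofs and text of this paper were produced by an AI model.

\section{Preliminaries}

We begin with standard facts about quotients, which will be used without further comment.

\begin{Prop}[{\cite[Section 7.3]{Oxl11}}]\label{Prop: basic}
Suppose $M\twoheadrightarrow Q$, and let $A$ be a subset of the ground set.
\begin{enumerate}
\item[1.] $\cl_M(A)\subseteq\cl_Q(A)$ and $r_Q(A)\leq r_M(A)$.
\item[2.] $M\setminus A\twoheadrightarrow Q\setminus A$, $\ M/A\twoheadrightarrow Q/A$, and $M\setminus A\twoheadrightarrow M/A$.
\item[3.] If $r(Q)=r(M)$, then $Q=M$.
\end{enumerate}
\end{Prop}

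The next statement supplies the one constraint in Theorem \ref{Thm: orders}.

\begin{Prop}\label{Prop: rank_one}
If $M$ has rank $d$ and $1\leq k\leq d-1$, then
\[
|\mathcal{L}(M)|-1=q_1(M)\leq q_k(M)\leq 2^{\,q_1(M)}.
\]
\end{Prop}
\begin{proof}
A rank $1$ quotient is specified by its set of loops, which can be any proper flat of $M$. Any quotient is specified by its set of proper flats. This proves the equality and the upper bound.

For the lower bound, write $r=r_M$. Let $F$ be a proper flat of positive rank, and put $c=\max(1,r(F)-k+1)$, so that $c\leq r(F)$ and $c\leq d-k$. Add $c$ elements freely to $F$, contract them, and truncate to rank $k$. The result is a rank $k$ quotient $Q_F$ with rank function
\[
r_{Q_F}(A)=\min\{k,\ r(A),\ r(A\cup F)-c\}.
\]
Call a flat $A$ of $M$ \emph{deficient} in a quotient $Q$ if $r_Q(A)<r(A)\leq k$. If $r(F)\leq k$, then the deficient flats in $Q_F$ are the flats of rank at most $k$ containing $F$. If $r(F)>k$, they are the flats of rank $k$ contained in $F$. In both cases $F$ is the union of the minimal deficient flats, so the $Q_F$ are distinct. The truncation of $M$ to rank $k$ has no deficient flats, and we assign it to the flat of rank $0$.
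\end{proof}

Call a family $\mathcal{F}\subseteq\mathcal{L}_k(M)$ \emph{sparse} if $r_M(F\cap F')\leq k-2$ for all distinct $F,F'\in\mathcal{F}$.

\begin{Lm}\label{Lm: sparse}
If $2\leq k<r(M)$, then $q_k(M)$ is at least the number of sparse families in $\mathcal{L}_k(M)$.
\end{Lm}
\begin{proof}
A set $\mathcal{H}$ of hyperplanes of a matroid is a \emph{linear subclass} if, whenever two of its members meet in a flat of corank $2$, it contains every hyperplane through that flat. By Crapo's theorem \cite{Cra65}, if such an $\mathcal{H}$ omits some hyperplane, then there is a quotient of rank one less in which the members of $\mathcal{H}$ are non-spanning and all other hyperplanes are spanning.

The hyperplanes of the truncation of $M$ to rank $k+1$ are the members of $\mathcal{L}_k(M)$. A sparse family is vacuously a linear subclass of this truncation. It omits a hyperplane, since a flat of rank $k-1$ lies in at least two flats of rank $k$. Distinct sparse families therefore give distinct quotients of rank $k$.
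\end{proof}

We also need the corresponding notion for sets. Simplicial complexes are finite and contain the empty face, and $|\Delta|$ denotes the number of faces of $\Delta$.

\begin{Df}
A family of $j$-element sets is \emph{stable} if no two distinct members share $j-1$ elements. For a simplicial complex $\Delta$ and $j\geq1$, let $\sigma_j(\Delta)$ be the number of stable families of $j$-element faces, including the empty family. Let $s_j(m)$ be the number of stable families of $j$-element subsets of $[m]$.
\end{Df}

Thus $\sigma_1(\Delta)$ is one more than the number of vertices, and $\sigma_j(\Delta)=1$ exactly when $\Delta$ has no face of size $j$. The following estimates are well known; the lower bound is due to Graham and Sloane \cite{GS80}.

\begin{Lm}\label{Lm: stable}
For $2\leq j\leq m$, we have $\frac1m\binom mj\leq\log s_j(m)\leq m^{j-1}\log(m+1)$.
\end{Lm}
\begin{proof}
The $j$-subsets of $[m]$ with a given sum modulo $m$ form a stable family. One of these families has at least $\frac1m\binom mj$ members, and all its subfamilies are stable. Conversely, a stable family is determined by recording, for each $(j-1)$-set, the unique element completing it to a member, if there is one.
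\end{proof}

A flat $L$ is \emph{modular} if $r(L)+r(F)=r(L\cup F)+r(L\cap F)$ for every flat $F$. We will glue matroids along a modular line, using Brylawski's generalized parallel connection.

\begin{Prop}[{\cite{Bry75}, \cite[Section 11.4]{Oxl11}}]\label{Prop: gluing}
Let $N_1,N_2$ be simple matroids on $E_1,E_2$, and let $L=E_1\cap E_2$. Suppose that $N_1|_L=N_2|_L$ and that $L$ is a modular flat of $N_1$. Then the sets $F\subseteq E_1\cup E_2$ with $F\cap E_i\in\mathcal{L}(N_i)$ for $i=1,2$ are the flats of a matroid. This matroid restricts to $N_i$ on $E_i$, and each of its flats $F$ has rank
\[
r_{N_1}(F\cap E_1)+r_{N_2}(F\cap E_2)-r_{N_1}(F\cap L).
\]
\end{Prop}

The section ends with the example on which everything rests. Its notation is kept for the rest of the paper.

\begin{Ex}\label{Ex: plane}
Let $n$ be a prime power, let $P=PG(2,n)$, and fix a point $p$. Let $X$ be the ground set of $P\setminus p$. A \emph{spoke} is a line of $P$ through $p$, with $p$ removed. The set $\Lambda$ of spokes partitions $X$ into $n+1$ sets of size $n\geq2$. For $C\subseteq\Lambda$, let $R_C$ be the loopless rank $2$ matroid on $X$ whose non-singleton parallel classes are the members of $C$. These are $2^{n+1}$ distinct quotients of $P\setminus p$.

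There are at most $7n^2$ other quotients $R$, as the following list shows.
\begin{enumerate}
\item[1.] There is one quotient of rank $0$, one of rank $3$, and $2(n^2+n+1)$ of rank $1$.
\item[2.] If $R$ has rank $2$ and a loop $x$, then $R/x$ is a quotient of $(P\setminus p)/x$ of the same rank. So $R$ is determined by $x$, and there are at most $n^2+n$ possibilities.
\item[3.] If $R$ is loopless of rank $2$, then its non-singleton parallel classes are disjoint lines of $P\setminus p$. A line avoiding $p$ meets every other line inside $X$. So if $R$ is not some $R_C$, then its only non-singleton class is one of the $n^2$ lines avoiding $p$.
\end{enumerate}
The total is at most $4n^2+3n+4\leq7n^2$.
\end{Ex}

\section{Quotient counts from simplicial complexes}

The goal of this section is the following estimate, which is exact up to a factor polynomial in $n$.

\begin{Thm}\label{Thm: asymptotics}
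Let $d\geq3$, let $\pi$ be a prime, and let $\Delta$ be a simplicial complex whose faces have at most $d-3$ elements. There is a constant $c>0$ with the following property. For every prime power $n$ and every integer $0\leq b\leq n+1$, there is a matroid $M$ of rank $d$, having $P\setminus p$ as a restriction, such that
\[
q_1(M)\leq n^c,\qquad 2^{n+1}\leq q_2(M)\leq n^c\,2^{n+1},
\]
and
\[
\sigma_{k-2}(\Delta)^b\leq q_k(M)\leq n^c\,\sigma_{k-2}(\Delta)^b\qquad\text{for }3\leq k\leq d-1.
\]
If $b=n+1$ and $n$ is a power of $\pi$, then $M$ is realizable in characteristic $\pi$.
\end{Thm}

We first construct $M$, and then prove the upper and lower bounds separately.

\subsection{The construction}\label{Sec: construction}
We start with the fixed piece, which does not depend on $n$ or $b$. Let $V$ be the vertex set of $\Delta$. Choose a finite field $\F$ of characteristic $\pi$ with $|\F|\geq|\Delta|+2$. Let $G=PG(d-2,\F)$, which has rank $d-1$, and write $\langle S\rangle$ for the span of a set $S$ in $G$. Identify the elements of $V$, and two further elements $z_0,z_1$, with distinct points of the form $[1:\lambda:\dots:\lambda^{d-2}]$. Any set of at most $d-1$ of these points is independent. Put
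\[
L=\langle z_0,z_1\rangle,\qquad Z=L\cup\bigcup_{J\in\Delta}\langle J\cup z_1\rangle,\qquad Y=(E(G)\setminus Z)\cup V,\qquad N=G|_{Y\cup L}.
\]
If $V\neq\emptyset$, then $d\geq4$, so no point of $V$ lies on $L$. Thus $Y\cap L=\emptyset$.

\begin{Lm}\label{Lm: fixed_piece}
The matroid $N$ has the following properties.
\begin{enumerate}
\item[1.] It has rank $d-1$, and $L$ is a modular flat.
\item[2.] For every $J\in\Delta$, the set $J\cup z_1$ is an independent flat.
\item[3.] Let $I\subseteq Y$ be non-empty, let $i\in\{0,1\}$, and suppose $z_i\notin\langle I\rangle$. If $i=0$ or $I\notin\Delta$, then some $y\in Y$ lies in $\langle I\cup z_i\rangle\setminus\langle I\rangle$.
\end{enumerate}
\end{Lm}
\begin{proof}
By counting points, a projective space over $\F$ is not a union of $|\F|$ or fewer proper subspaces. If $Y\cup L$ lay in a hyperplane, then this hyperplane and the $|\Delta|$ proper subspaces $\langle J\cup z_1\rangle$ would cover $G$. Hence $r(N)=d-1$. Since $N$ contains the whole line $L$, every flat $F$ of $N$ satisfies $F\cap L=\langle F\rangle\cap L$. So $L$ is modular by the dimension formula.

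For the second part, $\langle J\cup z_1\rangle$ lies in $Z$, so it meets $Y$ only in points of $V$. Since $|J\cup z_1|\leq d-2$, it contains neither $z_0$ nor any point of $V\setminus J$. In particular, it meets $L$ only in $z_1$.

For the third part, let $U=\langle I\cup z_i\rangle$. This subspace is contained in neither $L$ nor $\langle I\rangle$. If $U\subseteq\langle J\cup z_1\rangle$ for some $J\in\Delta$, then $I\cup z_i\subseteq J\cup z_1$ by the second part. This would give $i=1$ and $I\in\Delta$, contrary to assumption. So each of these $|\Delta|+2$ subspaces meets $U$ in a proper subspace, and $U$ has a point $y$ outside $Z\cup\langle I\rangle$. This point lies in $Y$.
\end{proof}

We turn to the growing piece, taking $X$ disjoint from $E(G)$. Split the spokes as $\Lambda=\Lambda_0\sqcup\Lambda_1$ with $|\Lambda_1|=b$. Consider the following subsets of $X\sqcup L$: the lines of $P$ avoiding $p$, the sets $\ell\cup z_i$ for $i\in\{0,1\}$ and $\ell\in\Lambda_i$, and $L$ itself. Any two share at most one point. They are therefore the lines with at least three points of a simple rank $3$ matroid $P'$ on $X\sqcup L$, and $P'|_X=P\setminus p$.

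Let $M^+$ be obtained by gluing $N$ and $P'$ along $L$, as in Proposition \ref{Prop: gluing}, and define
\[
M=M^+\setminus L.
\]
The ground set of $M$ is $X\sqcup Y$, and $M|_X=P\setminus p$. Since $X$ spans $L$, we have $r(M)=r(M^+)=(d-1)+3-2=d$.

\begin{Lm}\label{Lm: realizable}
If $b=n+1$ and $n$ is a power of $\pi$, then $M$ is realizable over the algebraic closure $K$ of $\F$.
\end{Lm}
\begin{proof}
Realize $P$ in $K^3$, and write $p$ also for the vector representing $p$. As $K$ is infinite, there is a vector $w\in K^3$ such that none of the vectors $w+\lambda p$ with $\lambda\in\F$ lies in the span of a line of $P$. After choosing vectors over $\F$ for $z_0$ and $z_1$, the points of $L$ are $z_1$ and the $z_0+\lambda z_1$. Send these to $p$ and $w+\lambda p$ respectively. By the choice of $w$, every collinear triple in the resulting configuration lies in $X\cup z_1$ or in $L$. Since $\Lambda_0=\emptyset$, the configuration realizes $P'$.

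Now realize $N$ in $K^{d-1}$, and form the quotient of $K^{d-1}\oplus K^3$ which identifies $z_0$ with $w$ and $z_1$ with $p$. This gives a $K$-realizable matroid of rank $d$ which restricts to both $N$ and $P'$. Each of its flats meets $N$ and $P'$ in flats, so it is a quotient of $M^+$. The ranks agree, so it equals $M^+$.
\end{proof}

\subsection{The upper bound}
In the next definition and three lemmas, $M$ may be \emph{any} matroid of rank $d$ on a set $X\sqcup Y$ with $M|_X=P\setminus p$. Let $Q$ be a quotient of $M$ of rank $k\geq2$. For $A\subseteq Y$, put
\[
Q_A=(Q/A)|_X.
\]
This is a quotient of $(M/A)|_X$, and hence of $P\setminus p$. Moreover, $Q_A\twoheadrightarrow Q_{A'}$ whenever $A\subseteq A'$.

\begin{Df}
Let $\mathcal{C}(Q)$ be the collection of sets $C\subseteq\Lambda$ such that $Q_A=R_C$ for some $A\subseteq Y$. A \emph{witness} for $C$ is a set $I\subseteq Y$ of size $k-2$ which is independent in $Q$ and satisfies $Q_I=R_C$.
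\end{Df}

We first show that $\mathcal{C}(Q)$ nearly determines $Q$.

\begin{Lm}\label{Lm: encoding}
Every member of $\mathcal{C}(Q)$ has a witness. Moreover, with $\mu=|Y|+1$, the number of rank $k$ quotients $Q$ with a given collection $\mathcal{C}(Q)$ is at most
\[
\left(\mu^d\,(7n^2+\mu^{k-2})\right)^{\mu^{k-1}}.
\]
\end{Lm}
\begin{proof}
Suppose $Q_A=R_C$. Let $B$ be a basis of $Q|_A$, let $B'$ be a basis of $Q/(A\cup X)$, and put $I=B\cup B'$. For every $S\subseteq X$, we have $r_Q(S\cup I)=r_Q(S\cup A)+|B'|$. Hence $I$ is independent, $Q_I=Q_A$, and $k=r_Q(X\cup I)=|I|+2$. So $I$ is a witness. In particular, $|\mathcal{C}(Q)|\leq\mu^{k-2}$.

For each of the at most $\mu^{k-1}$ sets $A\subseteq Y$ with $|A|\leq k-1$, record the pair $(\cl_Q(A)\cap Y,\ Q_A)$. The first entries determine $Q|_Y$, since it has rank at most $k$. For $A\subseteq Y$ and non-empty $S\subseteq X$, the set $A\cup S$ is independent in $Q$ if and only if $|A|\leq k-1$, $A$ is independent in $Q|_Y$, and $S$ is independent in $Q_A$. The pairs therefore determine $Q$. Each first entry is one of the at most $\mu^d$ flats of $M|_Y$. By Example \ref{Ex: plane}, each second entry has at most $7n^2+|\mathcal{C}(Q)|$ possible values.
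\end{proof}

It remains to restrict $\mathcal{C}(Q)$. The next lemma shows that one well-placed element of $Y$ removes the freedom to collapse spokes independently.

\begin{Lm}\label{Lm: blocking}
Let $I$ be a witness for $C$, and let $\Lambda'\subseteq\Lambda$. Suppose that some $y\in Y\setminus\cl_M(I)$ lies in $\cl_M(I\cup\ell)$ for every $\ell\in\Lambda'$. Then $|C\cap\Lambda'|\leq1$ or $\Lambda'\subseteq C$.
\end{Lm}
\begin{proof}
Suppose $C\cap\Lambda'$ contains two spokes. They span distinct rank $1$ flats of $Q/I$, and both flats contain $y$. Thus $y$ is a loop of $Q/I$. It follows that $R_C=Q_{I\cup y}$, which is a quotient of $(M/(I\cup y))|_X$. For every $\ell\in\Lambda'$, we obtain
\[
r_{R_C}(\ell)\leq r_M(I\cup y\cup\ell)-r_M(I\cup y)=r_M(I\cup\ell)-r_M(I)-1\leq1,
\]
and so $\ell\in C$.
\end{proof}

The following lemma explains the appearance of stable families.

\begin{Lm}\label{Lm: adjacent}
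Let $I$ and $I'$ be witnesses for distinct sets $C$ and $C'$. If $|I\cap I'|=k-3$, then $|C\cap C'|\leq1$.
\end{Lm}
\begin{proof}
Put $J=I\cap I'$, and write $I=J\cup v$ and $I'=J\cup v'$. The matroid $Q_J$ has two distinct quotients of rank $2$, namely $R_C$ and $R_{C'}$. It therefore has rank $3$, and so it equals $P\setminus p$. In $Q/J$, every spoke thus has rank $2$, and distinct spokes span distinct lines.

The elements $v$ and $v'$ are not loops of $Q/J$. They are not parallel there, since $Q_I\neq Q_{I'}$. If $\ell\in C\cap C'$, then contracting either one lowers the rank of $\ell$, so both lie in $\cl_{Q/J}(\ell)$. Hence $\ell$ spans the line through $v$ and $v'$, and at most one spoke does so.
\end{proof}

\begin{Prop}\label{Prop: upper}
The matroid $M$ of Section \ref{Sec: construction} satisfies the upper bounds in Theorem \ref{Thm: asymptotics}.
\end{Prop}
\begin{proof}
Implied constants may depend on $d$, $\Delta$ and $\F$, but not on $n$ or $b$. Since $M$ has rank $d$ and $O(n^2)$ elements, it has $n^{O(1)}$ flats. This bounds $q_1(M)$.

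For $k\geq2$, the bound in Lemma \ref{Lm: encoding} is $n^{O(1)}$, so it suffices to count the possible collections $\mathcal{C}(Q)$. If $k=2$, the only possible witness is the empty set. Then $\mathcal{C}(Q)$ has at most one member, which leaves at most $2^{n+1}+1$ possibilities.

Now let $3\leq k\leq d-1$. Choose one witness for each member of $\mathcal{C}(Q)$. Let $\mathcal{I}$ be the set of chosen witnesses, and let $C_I$ be the member witnessed by $I\in\mathcal{I}$. The collection $\mathcal{C}(Q)$ is determined by the following data:
\begin{enumerate}
\item[1.] the set $\mathcal{I}$;
\item[2.] the sets $C_I\cap\Lambda_i$, for all $I\in\mathcal{I}$ and $i\in\{0,1\}$ such that $i=0$ or $I\notin\Delta$;
\item[3.] the families $\mathcal{S}_\ell=\{I\in\mathcal{I}\cap\Delta\mid\ell\in C_I\}$, for all $\ell\in\Lambda_1$.
\end{enumerate}
There are $O(1)$ choices for the first item.

Consider a pair $(I,i)$ in the second item, and note that $I\neq\emptyset$. If $z_i\in\langle I\rangle$, then every $\ell\in\Lambda_i$ has rank at most $1$ in $M/I$, because $\ell\cup z_i$ is a line of $P'$. In that case $\Lambda_i\subseteq C_I$. Otherwise, Lemma \ref{Lm: fixed_piece} gives an element $y\in Y$ in $\langle I\cup z_i\rangle\setminus\langle I\rangle$. Every $\ell\in\Lambda_i$ spans $z_i$ in $M^+$, so $y\in\cl_M(I\cup\ell)$, and Lemma \ref{Lm: blocking} applies with $\Lambda'=\Lambda_i$. In all cases $C_I\cap\Lambda_i$ is empty, a singleton, or all of $\Lambda_i$. Hence there are $n^{O(1)}$ choices for the second item.

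If $\mathcal{S}_\ell$ is not stable, then $\ell\in C_I\cap C_{I'}$ for two faces $I,I'\in\mathcal{I}\cap\Delta$ sharing $k-3$ elements. By Lemma \ref{Lm: adjacent}, each such pair accounts for at most one spoke. So $\mathcal{S}_\ell$ is stable for all but at most $|\Delta|^2$ spokes. The exceptional spokes and their families can be chosen in $n^{O(1)}$ ways, and the remaining families in at most $\sigma_{k-2}(\Delta)^b$ ways. Multiplying these bounds gives the result.
\end{proof}

\subsection{The lower bound}
The next proposition completes the proof of Theorem \ref{Thm: asymptotics}.

\begin{Prop}\label{Prop: lower}
The matroid $M$ of Section \ref{Sec: construction} satisfies the lower bounds in Theorem \ref{Thm: asymptotics}.
\end{Prop}
\begin{proof}
For $\ell\in\Lambda_i$, the set $\ell\cup z_i$ is a flat of $M^+$. So the spokes are disjoint rank $2$ flats of $M$. Every set of spokes is sparse, and Lemma \ref{Lm: sparse} gives $q_2(M)\geq2^{n+1}$.

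Let $3\leq k\leq d-1$, let $\ell\in\Lambda_1$, and let $I\in\Delta$ have size $k-2$. The set $I\cup\ell\cup z_1$ meets $N$ in the flat $I\cup z_1$, by Lemma \ref{Lm: fixed_piece}, and it meets $P'$ in the flat $\ell\cup z_1$. It is therefore a flat of $M^+$ of rank $(k-1)+2-1=k$. Since $\ell$ spans $z_1$, the set $I\cup\ell$ is a flat of $M$ of rank $k$.

For each $\ell\in\Lambda_1$, choose a stable family $\mathcal{S}_\ell$ of faces of size $k-2$. We claim that
\[
\{I\cup\ell\mid\ell\in\Lambda_1,\ I\in\mathcal{S}_\ell\}
\]
is sparse. Two members $I\cup\ell$ and $I'\cup\ell'$ with $\ell\neq\ell'$ meet in $I\cap I'$, which has rank at most $k-2$. Two distinct members with the same spoke $\ell$ meet in $(I\cap I')\cup\ell$, which has rank at most $(k-4)+2$ by stability. This proves the claim. The $\sigma_{k-2}(\Delta)^b$ choices give distinct sparse families, so Lemma \ref{Lm: sparse} gives the bound.
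\end{proof}

\section{Arbitrary orders}

To apply Theorem \ref{Thm: asymptotics}, we need to adjust the numbers $\sigma_j(\Delta)$ independently of one another.

\begin{Lm}\label{Lm: complexes}
Let $d\geq3$, let $a_3,\dots,a_{d-1}\geq0$, and let $\varepsilon>0$. For every sufficiently large real number $T$, there is a simplicial complex $\Delta$, with faces of size at most $d-3$, such that
\[
\left|\frac{\log\sigma_{k-2}(\Delta)}{T}-a_k\right|\leq\varepsilon\qquad\text{for }3\leq k\leq d-1.
\]
\end{Lm}
\begin{proof}
For $d=3$, take $\Delta=\{\emptyset\}$. Assume $d\geq4$. By Lemma \ref{Lm: stable}, if $2\leq i<j$, then $\log s_i(m)/\log s_j(m)\to0$ as $m\to\infty$. Fix $m\geq d$ so large that
\[
e_i=\sum_{j=i+1}^{d-3}a_{j+2}\,\frac{\log s_i(m)}{\log s_j(m)}<\varepsilon\qquad\text{for }2\leq i\leq d-3.
\]
Let $\Delta_j$ be the complex of subsets of $[m]$ of size at most $j$. Let $\Delta$ be the vertex-disjoint union of $\lfloor2^{a_3T}\rfloor$ isolated vertices and, for each $2\leq j\leq d-3$, of $\lfloor a_{j+2}T/\log s_j(m)\rfloor$ copies of $\Delta_j$.

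Then $2^{a_3T}\leq\sigma_1(\Delta)\leq2^{a_3T}+O(T)$, so $T^{-1}\log\sigma_1(\Delta)\to a_3$ as $T\to\infty$. For $i\geq2$, disjoint faces never share $i-1$ elements, so $\sigma_i$ is multiplicative over vertex-disjoint unions. Also, $\sigma_i(\Delta_j)$ equals $s_i(m)$ if $i\leq j$, and equals $1$ otherwise. Hence $T^{-1}\log\sigma_i(\Delta)\to a_{i+2}+e_i$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: profiles}]
Fix a prime $\pi$ and $\varepsilon>0$. Choose $T$ and $\Delta$ as in Lemma \ref{Lm: complexes}, with $T\geq1/\varepsilon$, and with $T\geq1/a_2$ if $a_2>0$. For a power $n$ of $\pi$, put
\[
b=\begin{cases}\lfloor(n+1)/(a_2T)\rfloor&\text{if }a_2>0,\\ n+1&\text{if }a_2=0,\end{cases}
\qquad\qquad t=bT.
\]
Then $0\leq b\leq n+1$. Let $M$ be the matroid given by Theorem \ref{Thm: asymptotics}; it is realizable in characteristic $\pi$ if $a_2=0$.

Let $n\to\infty$, keeping $T$ and $\Delta$ fixed. Since $t$ grows linearly in $n$, the factors $n^c$ are negligible, and
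\[
\frac{\log q_1(M)}t\to0,\qquad
\frac{\log q_2(M)}t\to\begin{cases}a_2&\text{if }a_2>0,\\1/T&\text{if }a_2=0,\end{cases}\qquad
\frac{\log q_k(M)}t\to\frac{\log\sigma_{k-2}(\Delta)}T
\]
for $3\leq k\leq d-1$. For large $n$, we therefore have $t>1/\varepsilon$ and $|t^{-1}\log q_k(M)-a_k|\leq2\varepsilon$ for all $1\leq k\leq d-1$. We may also assume that
\begin{equation}\label{Eq: first_two}
q_1(M)\leq n^c<2^{n+1}\leq q_2(M).
\end{equation}
Taking $\varepsilon=1/i$ yields $M_i$ and $t_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: orders}]
The condition $k_1=1$ is necessary by Proposition \ref{Prop: rank_one}. If it holds, apply Theorem \ref{Thm: profiles} with $a_{k_j}=j-1$, and take $M=M_i$ for large $i$. If also $k_2=2$, use instead $a_1=a_2=0$ and $a_{k_j}=j$ for $j\geq3$. The matroids constructed above are then realizable in the prescribed characteristic, and \eqref{Eq: first_two} supplies the remaining inequality $q_1(M)<q_2(M)$.
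\end{proof}

\section{Unimodality}

In rank $5$, a failure of unimodality must take the form $q_2>q_3<q_4$. This pattern is not covered by the realizable part of Theorem \ref{Thm: orders}, so we treat it separately. Here the set $Y$ grows slowly with $n$.

\begin{Prop}\label{Prop: rank_five}
For every prime $\pi$, there is a matroid $M$ of rank $5$, realizable in characteristic $\pi$, with $q_2(M)>q_3(M)<q_4(M)$.
\end{Prop}
\begin{proof}
Let $m$ be a large power of $\pi$, and let $n=m^3$. Let $K$ be the field of rational functions over $\F_n$ in $5m$ variables, and use these variables as the coordinates of vectors $u_1,\dots,u_m\in K^5$. Realize $P$ by vectors in $\F_n^3\subseteq K^3\subseteq K^5$, again writing $p$ for the vector representing $p$. Let $M$ be the rank $5$ matroid on $X\sqcup Y$, where
\[
Y=\{u_i,\ u_i+p\mid1\leq i\leq m\}.
\]

No element of $Y$ lies in $K^3$, so the spokes are flats of $M$. Lemma \ref{Lm: sparse} gives $\log q_2(M)\geq m^3+1$.

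Next, let $S\subseteq[m]$ have size $4$. By algebraic independence, the vectors $u_i$ with $i\in S$ span a hyperplane which contains no non-zero vector over $\F_n$, and contains neither $u_j$ nor $u_j+p$ for $j\notin S$. As it avoids $p$, it also avoids $u_i+p$ for $i\in S$. So $\{u_i\mid i\in S\}$ is a flat of rank $4$. Stable families of such sets $S$ give sparse families of flats, and Lemmas \ref{Lm: sparse} and \ref{Lm: stable} give $\log q_4(M)\geq\frac1m\binom m4$.

Finally, let $Q$ be a quotient of rank $3$. A witness for $C\in\mathcal{C}(Q)$ consists of one element of a pair $\{u_i,u_i+p\}$. The span of every spoke contains $p$, so the other element of the pair satisfies the hypothesis of Lemma \ref{Lm: blocking} with $\Lambda'=\Lambda$. Hence $|C|\leq1$ or $C=\Lambda$. Thus $\mathcal{C}(Q)$ consists of at most $2m$ sets from a list of $n+3$, and has at most $(n+4)^{2m}$ possible values. Lemma \ref{Lm: encoding}, with $\mu=2m+1$, now gives $\log q_3(M)=O(m^2\log m)$. For large $m$, this is smaller than both lower bounds.
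\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: peaks}]
For $d\geq3$, Proposition \ref{Prop: rank_one} gives $q_0\leq q_1\leq q_2$ and $q_{d-1}\geq q_d$. So every peak contains an index in $\{2,\dots,d-1\}$. Distinct peaks are not adjacent, and hence $m$ peaks require $2m-1\leq d-2$. In ranks at most $2$ the sequence is trivially unimodal.

Suppose $d\geq2m+1$. Order the indices by listing $1$ first and $2,4,\dots,2m$ last, with the others in decreasing order in between. The matroid given by Theorem \ref{Thm: orders} has its peaks exactly at $2,4,\dots,2m$. If $d\geq2m+2$, list $1,2$ first and $3,5,\dots,2m+1$ last, again with the others in decreasing order in between. This gives a realizable matroid with peaks exactly at $3,5,\dots,2m+1$. The realizable case $(d,m)=(5,2)$ is Proposition \ref{Prop: rank_five}.
\end{proof}

\section{Top-heaviness}

For the failure of top-heaviness, it is enough to take $\Delta$ to be a simplex.

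\begin{proof}[Proof of Theorem \ref{Thm: gap}]
Let $\Delta$ consist of all subsets of a set of size $h-2$. Then $\sigma_{k-2}(\Delta)\geq2$ for $3\leq k\leq h$, and $\sigma_{k-2}(\Delta)=1$ for $k>h$. Fix a prime $\pi$, and apply Theorem \ref{Thm: asymptotics} with $n$ a power of $\pi$ and $b=n+1$. The resulting matroid is realizable, has more than $n^2$ flats, and satisfies
\[
q_i(M)\geq2^{n+1}\quad\text{for }2\leq i\leq h,\qquad q_j(M)\leq n^c\quad\text{for }h<j\leq d-1.
\]
So we may take $\delta=1/c$. For the last assertion, Proposition \ref{Prop: rank_one} gives $q_i(M)\leq2^{q_1(M)}\leq2^{q_j(M)}$.
\end{proof}

We can now list all the comparisons between two quotient counts that hold in a given rank.

\begin{Cor}\label{Cor: pairs}
Let $i$ and $j$ be distinct elements of $\{1,\dots,d-1\}$. The following are equivalent:
\begin{enumerate}
\item[1.] $q_i(M)\leq q_j(M)$ for every matroid $M$ of rank $d$.
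\item[2.] $q_i(M)\leq q_j(M)$ for every realizable matroid $M$ of rank $d$.
\item[3.] $i=1$.
\end{enumerate}
\end{Cor}
\begin{proof}
The third statement implies the first by Proposition \ref{Prop: rank_one}, and the first implies the second. Suppose $i\geq2$. Unless $i=2<j$, there is an ordering of the indices which begins with $1,2$ and places $j$ before $i$, so Theorem \ref{Thm: orders} gives a realizable matroid with $q_i>q_j$. If $i=2<j$, use Theorem \ref{Thm: gap} with $h=2$. Since $q_j(M)\geq|\mathcal{L}(M)|-1$ can be made arbitrarily large, we obtain $q_2(M)\geq2^{\,q_j(M)^\delta}>q_j(M)$.
\end{proof}

\begin{thebibliography}{BHMPW20}

\bibitem[AMSE87]{AMSE87} Y.~Alavi, P.~J.~Malde, A.~J.~Schwenk, and P.~Erd\H{o}s, \emph{The vertex independence sequence of a graph is not constrained}, Congr. Numer. \textbf{58} (1987), 15--23.

\bibitem[BHMPW20]{BHMPW20} T.~Braden, J.~Huh, J.~P.~Matherne, N.~Proudfoot, and B.~Wang, \emph{Singular Hodge theory for combinatorial geometries}, arXiv:2010.06088.

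\bibitem[Bry75]{Bry75} T.~Brylawski, \emph{Modular constructions for combinatorial geometries}, Trans. Amer. Math. Soc. \textbf{203} (1975), 1--44.

\bibitem[Cra65]{Cra65} H.~H.~Crapo, \emph{Single-element extensions of matroids}, J. Res. Nat. Bur. Standards Sect. B \textbf{69B} (1965), 55--65.

\bibitem[DLLW26]{DLLW26} A.~Divoux, M.~Larson, C.~Lowen, and S.~Wang, \emph{Matroid flat counts can have many peaks}, arXiv:2608.07342.

\bibitem[DW75]{DW75} T.~A.~Dowling and R.~M.~Wilson, \emph{Whitney number inequalities for geometric lattices}, Proc. Amer. Math. Soc. \textbf{47} (1975), 504--512.

\bibitem[GS80]{GS80} R.~L.~Graham and N.~J.~A.~Sloane, \emph{Lower bounds for constant weight codes}, IEEE Trans. Inform. Theory \textbf{26} (1980), 37--43.

\bibitem[HW17]{HW17} J.~Huh and B.~Wang, \emph{Enumeration of points, lines, planes, etc.}, Acta Math. \textbf{218} (2017), 297--317.

\bibitem[Knu74]{Knu74} D.~E.~Knuth, \emph{The asymptotic number of geometries}, J. Combin. Theory Ser. A \textbf{16} (1974), 398--400.

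\bibitem[Kof26]{Kof26} C.~Kofron, \emph{On the failure of unimodality and top-heaviness for matroid quotient counts}, arXiv:2611.39409.

\bibitem[Oxl11]{Oxl11} J.~Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.

\bibitem[PW71]{PW71} M.~J.~Piff and D.~J.~A.~Welsh, \emph{The number of combinatorial geometries}, Bull. London Math. Soc. \textbf{3} (1971), 55--56.

\bibitem[Rot71]{Rot71} G.-C.~Rota, \emph{Combinatorial theory, old and new}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 3, Gauthier-Villars, 1971, 229--233.

\bibitem[Wan26]{Wan26} J.~Wang, thesis, 2026, as cited in \cite{Kof26}.

\end{thebibliography}

\end{document}
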